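\documentclass[pre,aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{E}}

\title{The transition at zero branching rate in an asymmetric kinetic Ising
chain - exact cluster exponents, amplitudes and scaling laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional nonequilibrium kinetic Ising model with locally broken
spin symmetry is treated rigorously at and near its transition at zero
branching rate $p_{ex}$. For all small $p_{ex}>0$, clusters of either sign are
proved to spread with $\eta=1$, $\delta=0$, $z=2$. The front of a `$-$'
cluster has velocity $v\simeq b\,p_{ex}$, and the steady-state kink density is
$\rho_\infty\simeq4v/p_+$. Here $p_+$ is the flip rate of a `$+$' spin at a
kink, and $b$ is determined by a two-domain problem. Thus $\beta=1$, with no
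logarithmic factor. At the transition the `$-$' cluster has $z=1$ instead of
the reported $z=0$. With this value the relations between bulk and cluster
exponents, which were thought to be broken, are satisfied, and so is
generalized hyperscaling.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about transitions into absorbing states rests on
simulations, field theory and scaling assumptions \cite{rev}. Besides directed
percolation (DP) and the parity conserving class, one-dimensional systems show
a transition located at zero branching rate. For branching annihilating random
walks of $N$ species (N-BARW2), field theory gives it the exponents $\beta=1$,
$\alpha=1/2$, $\nu_\perp=1$, $Z=2$ \cite{CT}.

Menyh\'ard and \'Odor \cite{mo02} found these exponents numerically in a spin
chain called NEKIMA. It combines the nonequilibrium kinetic Ising model of
Ref.~\cite{men94}, the rule of Majumdar, Dean and Grassberger \cite{mdg} that
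an isolated `$-$' spin cannot flip, and a bias of the kink motion in favor of
`$+$'. In Ref.~\cite{mo03} they simulated the growth of clusters from a seed.
They observed generic power laws in the active phase and concluded that the
laws relating cluster exponents to bulk exponents fail at the transition. The
same exponents and conclusion appear in their later work \cite{mo07}. We know
of no proof of the critical behavior of this model.

The nearest exact results concern reversible coalescence,
$A+A\leftrightarrow A$. Its steady state and fronts are known from the
empty-interval method \cite{bbd,ba}. Weakly branching coalescing walks converge
to the Brownian net \cite{SS}, even when their paths can cross \cite{SSY}.
These results rely on closed equations or on a representation by paths, and
they do not apply to NEKIMA. Its rates are neither reversible nor monotone in
the configuration, and its empty-interval equations do not close.

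In the present paper we prove the generic power laws near the transition. We
also obtain the amplitudes of the front velocity and of the kink density, the
distribution of domain spacings, and the crossover of the front from diffusive
to ballistic motion. Finally we show that the apparent breaking of scaling
comes from one exponent, whose exact value restores the scaling laws. The main
step is to prove that the empty-interval equation of reversible coalescence
holds for whole `$-$' domains, with a controlled error and a renormalized
branching rate.

\section{The model and previous results}

Spins $s_i=\pm1$ on the infinite chain evolve in continuous time. In the
notation $w(s_i;s_{i-1}s_{i+1})$ of Ref.~\cite{mo03}, the nonzero flip rates
are
\be
w(-;+-)=w(-;-+)=p,\qquad w(+;+-)=w(+;-+)=p_+,\qquad w(+;--)=w .
\ee
Unlike neighbors are exchanged at rate $p_{ex}$. We write
\be
q=p_+,\qquad \e=p_{ex},\qquad r=q/p,\qquad D=q/2,
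\ee
and assume $0<q<p$ and $w\ge2q$. This includes the values $w=1$, $p=0.39125$,
$0<p_+<p$ of Ref.~\cite{mo03}. Positive constants $c,C,C_1,\dots$ depend only
on $p,q,w$. Since the rates are bounded, influence propagates at finite speed:
it travels farther than $Ct+j$ in time $t$ with probability at most $Ce^{-cj}$.

A `$-$' cluster starts from one `$-$' spin at the origin in a `$+$'
background, and a `$+$' cluster from the reverse configuration. The survival
probability, the mean population, and the mean square distance of the
population from the origin define the cluster exponents,
\be
P(t)\sim t^{-\delta},\qquad n(t)\sim t^\eta,\qquad
R^2(t)=\frac1{n(t)}\,\E\sum_{x\in{\rm cluster}}x^2\sim t^z .
\label{clex}
\ee
The kink density defines $\alpha$ by $\rho(t)\sim t^{-\alpha}$ at $\e=0$, and
$\beta$ by $\rho_\infty\sim\e^\beta$. The characteristic length and time
diverge as $\e^{-\nu_\perp}$ and $\e^{-\nu_\parallel}$, and
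$Z=\nu_\parallel/\nu_\perp$. Near the transition, Ref.~\cite{mo03} reports
$(\eta,\delta,z)=(1,0,2)$ in all cases except the `$-$' cluster at $\e=0$, for
which it reports $(0,0,0)$.

We call a maximal run of `$-$' spins a \emph{domain} and a maximal run of
`$+$' spins a \emph{gap}. The finite domains have lengths $L_i$ and centers
$x_i$, and the differences $x_{i+1}-x_i$ are the \emph{spacings}. The dynamics
is exactly equivalent to the following moves.

\emph{Steps.} Each end of a domain advances at rate $q$, and recedes at rate
$p$ if $L\ge2$. The center therefore jumps by $\pm1/2$, each at rate
$q+p1_{L\ge2}$. Under steps alone the length is a birth and death chain with
stationary law $\pi(L)=(1-r)r^{L-1}$. The gambler's ruin formula gives
\be
\Pr\{L\ \text{exceeds}\ L(0)+j\ \text{before time}\ t\}\le C(1+t)r^j .
\label{queue}
\ee

\emph{Hops and splits.} A domain with $L=1$ hops by $\pm1$, each at rate $\e$.
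A domain with $L\ge2$ splits at each end, at rate $\e$, into domains of lengths
$L-1$ and $1$ separated by a unit gap. Its center $x$ is replaced by $x-j_l$
and $x+j_r$, where $(j_l,j_r)=(\frac12,\frac{L+1}2)$ or
$(\frac{L+1}2,\frac12)$.

\emph{Mergers.} Two domains brought into contact by one of these moves merge
at once. Two domains separated by a unit gap also merge at the additional rate
$w-2q$. In a merger, centers $x-k_l$ and $x+k_r$ are replaced by $x$. Here
$k_r\le(L+1)/2$, where $L$ is the length of the left partner, and symmetrically
for $k_l$. The spacings $\Delta_l,\Delta_r$ on the two outer sides of the pair
therefore satisfy
\be
\Delta_l\ge k_r,\qquad \Delta_r\ge k_l .
\label{geom}
\ee

\section{Cluster behavior at and near the N-BARW2 transition}
\label{sec:res}

One nontrivial constant enters the results. A \emph{free pair} is a system of
just two domains at $\e=0$. Let $X_m=k_l+k_r$ be its spacing at the moment of
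merger, and let $\E_L$ refer to the free pair produced by splitting a domain of
length $L$. Put
\be
h_L=\frac L2+1-\E_LX_m,\qquad b=\sum_{L\ge2}(1-r)r^{L-1}h_L .
\label{b}
\ee
We shall see that $0<b<\infty$. The following four results are proved in
Secs.~\ref{sec:zero}--\ref{sec:active}.

\medskip\noindent
\textbf{Result 1.} \emph{Let $\e=0$. As $t\to\infty$,}
\begin{align}
\text{`$-$' cluster:}\quad&P(t)=1,&&n(t)\to\frac p{p-q},&&R^2(t)\simeq qt,
\label{minus}\\
\text{`$+$' cluster:}\quad&P(t)\to P_\infty=\frac{2(p-q)}{2(p-q)+w},
&&n(t)\simeq2(p-q)P_\infty t,&&R^2(t)\simeq\tfrac13(p-q)^2t^2 .
\label{plus}
\end{align}
\emph{For independent, unbiased initial spins,
$ct^{-1/2}\le\rho(t)\le Ct^{-1/2}$ for $t\ge1$.}

\medskip
The other results hold for $0<\e\le\e_0$, with some $\e_0=\e_0(p,q,w)>0$. We
set $\gamma=1/20$.

\medskip\noindent
\textbf{Result 2.} \emph{For both clusters, $P(t)$, $n(t)/t$ and $R^2(t)/t^2$
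remain bounded away from zero and infinity as $t\to\infty$.}

\medskip\noindent
\textbf{Result 3.} \emph{Let $Y(t)$ be the position of the rightmost `$-$'
spin, for any initial configuration that has one. Almost surely, every limit
point $v$ of $Y(t)/t$ satisfies}
\be
v=b\,\e\,[1+O(\e^\gamma)] .
\label{v}
\ee
\emph{For the `$-$' cluster and fixed $s>0$, the law of $\e Y(s/\e^2)$ tends
as $\e\to0$ to the Gaussian with mean $bs$ and variance $qs$.}

\medskip\noindent
\textbf{Result 4.} \emph{There are active steady states, that is, translation
invariant stationary states giving no weight to the two uniform
configurations. In every one of them}
\be
\rho_\infty=\frac{4b}{q}\,\e\,[1+O(\e^\gamma)] .
\label{rho}
\ee
\emph{As $\e\to0$, the distribution of $\e(x_{i+1}-x_i)$ tends to the
exponential distribution with mean $q/(2b)$.}

\medskip
The cluster exponents are collected in Table~\ref{tab}.

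\begin{table}[h]
\caption{Exact cluster exponents. The bold entry corrects Table I of
Ref.~\cite{mo03}. The others confirm it.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
exponent&$p_{ex}=0$, `$+$'&$p_{ex}=0$, `$-$'&small $p_{ex}>0$, `$+$'&
small $p_{ex}>0$, `$-$'\\ \hline
$\eta$&1&0&1&1\\
$\delta$&0&0&0&0\\
$z$&2&\textbf{1}&2&2
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Domains at zero branching rate}
\label{sec:zero}

\emph{Single clusters.} At $\e=0$ the `$-$' cluster is always a single domain,
so $P=1$ and $n\to\sum_LL\pi(L)=p/(p-q)$. Its center is a martingale with
\be
\E\,x(t)^2=\frac12\int_0^t\bigl[q+p\Pr\{L(s)\ge2\}\bigr]ds\simeq qt .
\ee
The sum in Eq.~(\ref{clex}) equals $Lx^2+L(L^2-1)/12$. To leading order $x(t)$
may be replaced by $x(t-\sqrt t)$, of which $L(t)$ is asymptotically
independent. This gives Eq.~(\ref{minus}).

The `$+$' cluster is a single gap. It grows at rate $2p$, shrinks at rate $2q$
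when its length is at least 2, and disappears at rate $w$ when its length is 1.
From length 2 it returns to length 1 with probability $r$, so
$(2p+w)P_\infty=2p(1-r+rP_\infty)$. On survival its ends move with velocities
$\pm(p-q)$. This gives Eq.~(\ref{plus}).

\emph{The free pair.} Up to the merger time $t_m$, the spacing $X(t)$ is a
positive martingale with jumps $\pm1/2$ and variance rate between $q$ and
$p+q$. Stop $X$ and $X^2$ when $X$ reaches a level $n$. This gives
$\Pr\{t_m>t\}\le X(0)/n+CX(0)n/t$, and hence
\be
\Pr\{t_m>t\}\le CX(0)/\sqrt t .
\label{tail}
\ee
Combining Eqs.~(\ref{tail}) and (\ref{queue}) at $t=r^{-j/2}$, we obtain
\be
\E X_m^2\le C\,[L_0+\log X(0)]^2,
\label{Xm}
\ee
where $L_0$ is the larger initial length.

Regard $h=X(0)-\E X_m$ as a function of the initial state, and set it to zero
after the merger. It is nonnegative by Fatou's lemma, and it is a martingale
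along the evolution. By Eq.~(\ref{Xm}) it is positive for two distant single
spins. That state can be reached from any other, so $h>0$ everywhere. In
particular $0<h_L\le L$ and $0<b<\infty$.

By Eq.~(\ref{tail}), $\E X(t\wedge t_m)^2\le C\sqrt t$ for a fixed initial
state and $t\ge1$. Since $h\le\E[X(t);t_m>t]$, the Schwarz inequality gives
\be
\Pr\{t_m>t\}\ge c/\sqrt t .
\label{low}
\ee

\emph{Comparison.} Take a gap in any configuration. Compare it with the free
pair of two single spins bordering the same gap, using the same clocks for
corresponding moves. Each end of the two real domains stays at least as far out
from the gap as the corresponding end of the free pair. Steps preserve this
order, as in an exclusion process, and mergers with other domains only move the
outer ends outward. The real gap therefore lives at least as long as the free
one. This remains true for $\e>0$ as long as neither bordering domain hops or
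splits.

\emph{Number of domains.} Let
\be
y_n(\Delta)=2n\Delta-\Delta^2\quad(\Delta\le n),\qquad
y_n(\Delta)=n^2\quad(\Delta\ge n).
\ee
Either one of the inequalities (\ref{geom}) implies
\be
y_n(\Delta_l+k_l)+y_n(\Delta_r+k_r)\le
y_n(\Delta_l)+y_n(k_l+k_r)+y_n(\Delta_r).
\label{conc}
\ee
Indeed, if $\Delta_l\ge k_r$, concavity gives
$y_n(\Delta_l+k_l)-y_n(\Delta_l)\le y_n(k_l+k_r)-y_n(k_r)$ and
$y_n(\Delta_r+k_r)-y_n(\Delta_r)\le y_n(k_r)$. A missing neighbor is covered by
taking the corresponding spacing to be infinite.

Suppose that all `$-$' spins lie initially in an interval of length $W$. Then
$\Psi=\sum_iy_n(x_{i+1}-x_i)$ starts below $2nW$. Mergers do not increase it.
Steps give it a drift of at most $-c$ times the number of spacings below $n-1$.
The number of other spacings is at most $C\Psi/n^2$. The total number $N(t)$ of
domains is nonincreasing, so $\E N(t)\le1+CW(n/t+1/n)$. Choosing $n$ of order
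$\sqrt t$ gives
\be
\E N(t)\le1+CW/\sqrt t .
\label{cdi}
\ee
Letting $W\to\infty$ and using the finite speed of propagation gives
$\rho(t)\le C/\sqrt t$. The comparison and Eq.~(\ref{low}), applied to the
initial unit gaps, give $\rho(t)\ge c/\sqrt t$. This proves Result 1.

\section{Absence of long `$-$' domains}
\label{sec:long}

The ends of a long domain recede at a speed of order one, which would
overwhelm an effect of order $\e$. We therefore need to know that long domains
are rare.

\medskip\noindent
\textbf{(I)} \emph{There is $u>0$ such that the following holds for all small
$\e$. If $[-\ell,\ell]$ initially contains at most one `$-$' spin, then for all
$t\ge0$ and $|x|\le ut$}
\be
\Pr\{[x-\ell,x+\ell]\ \text{is entirely `$-$' at some time in}\ [t,t+1]\}
\le Ce^{-c\ell}.
\label{I}
\ee

We use the standard block construction \cite{Dur95}. Call an interval of length
$2B$ \emph{good} if it contains at most $B^{0.6}$ `$-$' spins. Let
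$t_B=3B/u_0$, where $u_0$ is a small constant fixed below. Take $\e=0$ and any
configuration in which $[-B,B]$ is good. We claim that, with probability
tending to one uniformly as $B\to\infty$,
\begin{itemize}
\item[(a)] $[-3B,-B]$ and $[B,3B]$ are good at time $t_B$, and
\item[(b)] $[-B,B]$ is never entirely `$-$' up to time $t_B$.
\end{itemize}

By finite propagation we may set all spins outside $[-CB,CB]$ to `$+$'. Put
$t_0=B^{0.2}$. For the same reason, the mean number of sites in $[-0.9B,0.9B]$
that are ever `$-$' before $t_0$ is at most $CB^{0.8}$. By Eq.~(\ref{cdi}),
\be
\E N(t_0)\le CB^{0.9},\qquad \E N(t_B/2)\le CB^{0.5}.
\label{few}
\ee

Declare a domain \emph{heavy} at time $t_0$ and whenever it is formed by a
merger. It becomes \emph{light} when its length reaches 1, and stays light
until its next merger. There are at most $CB$ light periods. By
Eq.~(\ref{queue}), with probability tending to one no light domain exceeds the
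length $K=C\log B$ before $t_B$.

Let $\zeta(t)=B/2+u_0t$ and $e^\theta=\sqrt{p/q}$. Define the weighted heavy
mass
\be
H(t)=\sum_{x\ {\rm in\ heavy\ domains}}a(x,t),\qquad
a(x,t)=\min\{1,e^{-\theta(|x|-\zeta(t))}\}.
\ee
Stop the process if a light domain exceeds $K$ or if $H$ reaches $B/2$. Until
then no heavy domain covers $[-\zeta,\zeta]$, so the maximum of $a$ over a
heavy domain is attained at one of its ends.

The steps of a heavy end at $x$ contribute at most $(qe^\theta-p)a(x,t)<0$ to
the drift of $H$. The time dependence of $a$ contributes, for each heavy
domain, at most $\theta u_0/(1-e^{-\theta})$ times the maximum of $a$ over it.
For small $u_0$ the drift between mergers is therefore nonpositive. It is at
most $-c$ when $H>H_0=2/(1-e^{-\theta})$, because some heavy end then lies in
$[-\zeta,\zeta]$. A merger adds at most $2K+1$ to $H$, and fewer than $N(t)$
mergers occur after time $t$.

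By Eq.~(\ref{few}), $H(t_0)$ and all later additions have total mean
$O(B^{0.9}\log B)$. So $H$ reaches $B/2$ with vanishing probability, and (b)
follows. The mean time spent above $H_0$ is also $O(B^{0.9}\log B)$. With
probability tending to one there is therefore a time in $[t_B/2,t_B]$ at which
$H\le H_0$. The additions after the first such time have mean
$O(B^{0.5}\log B)$, and so does the final light mass. Markov's inequality now
gives (a).

Fix a large $B$. For small $\e$, with probability close to one no exchange is
attempted in the space-time box involved. So (a) and (b) still hold with
probability as close to one as we wish. The box overlaps a number of other
boxes that does not depend on $B$. The comparison theorem \cite{Dur95,LSS} then
says that the blocks satisfying (a) and (b) include all sites reached from the
initial good blocks in independent oriented site percolation with density close
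to one.

For such percolation, $k$ consecutive sites at level $0$ are joined to $k$
given consecutive sites at level $n$, displaced by at most $n/2$, with
probability at least $1-Ce^{-ck}$. This follows from the contour and edge
estimates of Ref.~\cite{Dur84}. Up to such an error, the edges of the cluster
spread faster than $3n/4$. Between its edges the cluster coincides with that of
the whole line, which by duality misses $k$ given sites with exponentially
small probability. Taking $k$ proportional to $\ell/B$ and using (b) proves
(I).

\section{Effective motion of the domains}
\label{sec:eff}

From now on $\e>0$ is small and $\Lambda=\log^2(1/\e)$. A domain is
\emph{long} if its length, possibly infinite, exceeds $\Lambda$. We write
$f\lesssim g$ for $f\le C\Lambda^Cg$. A probability is \emph{negligible} if it
is smaller than every power of $\e$.

Let $1\le A\le\Lambda^2$. Consider functions $F(x,y)$, defined for $x\le y$ and
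separately for $y=\infty$, with the following properties:
\begin{itemize}
\item $F$ and its derivatives up to third order are bounded by $\Lambda^3$;
\item $F$ and its gradient vanish on the diagonal $x=y$;
\item $F=0$ unless $|x|\le A$ and either $|y|\le A$ or $y=\infty$.
\end{itemize}
Put
\be
\Phi=\sum_iF(\e x_i,\e x_{i+1}),\qquad
\mathcal G=D(\partial_1^2+\partial_2^2)+b(\partial_1-\partial_2).
\ee
Here $x_{i+1}=\infty$ if there is no `$-$' spin to the right of domain $i$, and
$\partial_2F(x,\infty)=0$. Let $\sigma$ be the first time at which a long
domain meets $|x|\le10A/\e$.

\medskip\noindent
\textbf{(II)} \emph{For every initial configuration and every stopping time
$\tau\le\min(\sigma,\e^{-2})$,}
\be
\Bigl|\,\E\Phi(\tau)-\Phi(0)-\e^2\,\E\int_0^\tau
\sum_i(\mathcal GF)(\e x_i,\e x_{i+1})\,dt\,\Bigr|\le\e^\gamma .
\label{II}
\ee

The proof has five steps. Its idea is that almost every merger undoes a recent
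split, so that mergers can be evaluated with the free pair.

\emph{1. Counting the domains.} Let $a_j(x)$ be a smooth even weight,
nonincreasing in $|x|$, equal to $1$ for $|x|\le jA/\e$ and to $0$ for
$|x|\ge(j+1)A/\e$. Choose it with $|a_j'|\le C\e$ and $|a_j''|\le C\e^2$. Map
each center $x$ to $\int_{-\infty}^xa_j$. The images cut the range of this map,
an interval of length $W\lesssim1/\e$, into pieces $\Delta_i$. The sum
$\Psi=\sum_iy_n(\Delta_i)$ lies in $[0,2nW]$. For $j\le5$, up to time $\sigma$,
it changes as follows.
\begin{itemize}
\item A merger does not increase $\Psi$. The weight is monotone on the stretch
of length $O(\Lambda)$ involved, so one of the inequalities (\ref{geom})
survives the mapping, and Eq.~(\ref{conc}) applies.
\item A split or a hop increases $\Psi$ by at most $C\Lambda$ times the sum of
$\min(\Delta,n)$ over the two adjacent pieces. This is because
$\sum_i\Delta_i$ is fixed and $y_n'(\Delta)=2n-2\min(\Delta,n)$.
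\item The first-order contributions of the steps $\pm1/2$ cancel, up to $C\e$
times the same sum. The remainder is nonpositive. It is at most $-c$ for a
center in $|x|\le jA/\e$ that has an adjacent piece of length at most $n-1$.
\end{itemize}
If $M$ is the number of centers of the last kind, it follows that
\be
\E\int_0^\tau M\,dt\le CnW+C\e\Lambda\,\E\int_0^\tau
\sum_i\min(\Delta_i,n)\,dt .
\ee

Now let $N$ count the centers in $|x|\le5A/\e$. Let $N_n$ count those in
$|x|\le4A/\e$ that have another center within distance $n\ge1$. First take
$j=5$ and $n=W+1$, and bound the sum by $W$. Then take $j=4$, and bound the sum
by $n(N+1)$. We get
\be
\E\int_0^\tau N\,dt\lesssim\e^{-2},\qquad
\E\int_0^\tau N_n\,dt\lesssim n/\e .
\label{count}
\ee
Splits occur at rate at most $2\e$ per domain. Mergers occur at a bounded rate,
and only at spacings of at most $\Lambda+1$. The mean number of splits and
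mergers in $|x|\le4A/\e$ up to time $\tau$ is therefore $\lesssim1/\e$.

\emph{2. The initial period.} The number of centers in $|x|\le4A/\e$ is at most
$N_n+CA/(\e n)$. Use Eq.~(\ref{count}) with $n=\e^{-1/4}$. It gives a
deterministic time $t_*\le\e^{-1/2}$ at which the mean of this number, on the
event $t_*<\tau$, is $\lesssim\e^{-3/4}$.

The gradient of $F$ vanishes on the diagonal, so
$\sum_i|\nabla F(\e x_i,\e x_{i+1})|\lesssim1$. Also $N\lesssim1/\e$ always.
Hence the drift of $\Phi$ and the term $\e^2\sum_i\mathcal GF$ are both
$\lesssim\e$ in modulus. The period before $t_*$ thus contributes
$\lesssim\e^{1/2}$ to Eq.~(\ref{II}). Below we consider only events after
$t_*$.

\emph{3. Pairing splits with mergers.} Put $S=\e^{-1/4}$ and $d=\e^{-1/2}$.
Call a split in $|x|\le4A/\e$ \emph{isolated} if no other center is within
distance $d$ of the parent. Call it \emph{clean} if it is isolated, its
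fragments merge with each other within time $S$, and until that merger
\begin{itemize}
\item neither fragment hops or splits;
\item their lengths stay below $2\Lambda$;
\item their four ends and the two facing ends of their neighbors make at most
$d/10$ jumps in all.
\end{itemize}
This definition may look beyond $\tau$. The corresponding merger is also called
clean. All other splits and mergers are \emph{dirty}.

While the three conditions hold, the fragments evolve as a free pair. By
Eqs.~(\ref{queue}) and (\ref{tail}) and Markov's inequality, an isolated split
is dirty with conditional probability
\be
\lesssim S^{-1/2}+\e S+S/d\lesssim\e^{1/8}.
\label{dirty}
\ee
By Eq.~(\ref{count}), the mean number of non-isolated splits is $\lesssim d$.
The mean number of dirty splits is thus $\lesssim\e^{-7/8}$. Clean pairs that
have not yet merged at time $\tau$ are more than $d/2$ apart, so their number
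is $\lesssim1/(\e d)=\e^{-1/2}$.

To count dirty mergers, consider $Q=\sum_ia_2(x_i)\ge0$. Its mean at $t_*$ is
$\lesssim\e^{-3/4}$. Steps and hops change its mean by $\lesssim1$ in total. A
split at $x$ raises it, and a merger at $x$ lowers it, by
$a_2(x)+O(\e\Lambda)$. A clean split and its merger cancel up to $O(\e d)$, and
these errors sum in mean to $\lesssim d$. Since $Q(\tau)\ge0$, the mean number
of dirty mergers in $|x|\le2A/\e$ is also $\lesssim\e^{-7/8}$.

\emph{4. The contribution of splits and mergers.} Put
$U_i=\partial_1F(\e x_i,\e x_{i+1})$ and
$V_i=\partial_2F(\e x_{i-1},\e x_i)$. A split of domain $i$ changes $\Phi$ by
$\e(j_rU_i-j_lV_i)$. A merger changes it by $-\e(k_rU-k_lV)$, where $U$ belongs
to the right partner and $V$ to the left one. In both cases the error is
$\lesssim\e^2$, because $F$ vanishes to second order on the diagonal.

By step 3, dirty events and unfinished pairs contribute $\lesssim\e^{1/8}$ in
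total. Between a clean split and its merger, $U$ and $V$ change by
$\lesssim\e d$. Up to a total error $\lesssim\e d$, each clean pair therefore
contributes
\be
\e\,[(j_r-k_r)U_i-(j_l-k_l)V_i],
\ee
with $U_i$ and $V_i$ taken at the time of the split.

Condition on the past at that time, and sum over the two directions of
splitting. The values of $j_r$ add up to $L/2+1$. By reflection symmetry, the
free-pair means of $k_r$ add up to $\E_L(k_l+k_r)=\E_LX_m$. Thus $j_r-k_r$
contributes $h_L$, and so does $j_l-k_l$. Restricting to clean outcomes changes
these means by $\lesssim\e^{1/16}$, by Eqs.~(\ref{Xm}) and (\ref{dirty}) and
the Schwarz inequality. Non-isolated domains may be restored to the sum at a
cost $\lesssim\e d$. With $h_1=0$, splits and mergers together contribute
\be
\e^2\,\E\int\sum_ih_{L_i}(U_i-V_i)\,dt ,
\label{first}
\ee
with an error $\lesssim\e^{1/16}$.

\emph{5. Averaging over the lengths.} Steps and hops are symmetric. By Taylor's
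formula and Eq.~(\ref{count}) they contribute, with an error $\lesssim\e$,
\be
\e^2\,\E\int\sum_i\frac{q+p1_{L_i\ge2}}4
\bigl[\partial_1^2F(\e x_i,\e x_{i+1})+
\partial_2^2F(\e x_{i-1},\e x_i)\bigr]dt .
\label{second}
\ee
Both (\ref{first}) and (\ref{second}) have the form
$\e^2\E\int\sum_ig(L_i)K_i\,dt$. Here $|g(L)|\le CL$ and $|K_i|\lesssim1$, and
a step changes $K_i$ by $\lesssim\e$. We apply the usual averaging argument.
Let $\bar g=\sum_L\pi(L)g(L)$, and define $\psi$ by $\psi(1)=0$ and
\be
\psi(L+1)-\psi(L)=-\frac1{2q\pi(L)}\sum_{L'>L}\pi(L')\,[g(L')-\bar g].
\ee
Then $|\psi(L)|\le CL^2$, and the generator of the length chain maps $\psi$ to
$g-\bar g$.

Apply Dynkin's formula to $\e^2\sum_i\psi(L_i)K_i$. This quantity is
$\lesssim\e$ in modulus. By step 1, the changes of $K_i$ in steps and hops
contribute $\lesssim\e$, and so do all splits and mergers. Hence $g$ may be
replaced by $\bar g$ at a cost $\lesssim\e$. The two averages are $b$ and
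$(q+pr)/4=D$. The total error is $\lesssim\e^{1/16}$, which proves (II).

\section{Fronts and steady states in the active phase}
\label{sec:active}

\emph{The front in the absence of long domains.} Let $x(t)$ be the rightmost
center. Let $\sigma_*$ be the first time at which a long domain comes within
$40/\e$ of $Y(t)$. Divide the time before $\sigma_*$ into periods. A period
ends when $x$ has moved by $1/\e$, when a time $\e^{-2}$ has elapsed, or at
$\sigma_*$. Write $\Delta/\e$ for its displacement and $s/\e^2$ for its
duration.

Apply (II) around the starting point of the period, with $A=3$ and $F=0$ for
finite $y$. Take $F(x,\infty)$ equal to $x$, and then to $x^2$, on $[-2,2]$.
Conditionally on the past, this gives
\be
\E(\Delta-bs)=O(\e^\gamma),\qquad \E\Delta^2\le C\,\E s+\e^\gamma .
\ee
If the period ends at $\sigma_*$, put $(\Delta',s')=(\Delta+b,s+1)$. Otherwise
put $(\Delta',s')=(\Delta,s)$. In every period $|\Delta|\ge1$ or $s'\ge1$, so
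$\E s'\ge c$. Consequently $\E\Delta'=[b+O(\e^\gamma)]\,\E s'\ge c$.

The increments $\Delta'$ are bounded, so $\exp(-\theta\sum\Delta')$ is a
supermartingale for a small constant $\theta$. This gives
\be
\Pr\{x(t)\le x(0)-j/\e\ \text{for some}\ t\le\sigma_*\}\le Ce^{-cj}.
\label{retreat}
\ee
Summing over the periods that begin before a given time $T$ gives
\be
\E[x(T\wedge\sigma_*)-x(0)]
=[b+O(\e^\gamma)]\,\e\,\E(T\wedge\sigma_*)+O(1/\e).
\label{wald}
\ee

\emph{Arbitrary initial states.} Cut time into attempts of duration
$t_1=\lceil C_1\e^{-1}\log(1/\e)\rceil$. An attempt beginning at $t'$ succeeds
if $Y(t'+t_1)\ge Y(t')-ut_1/2$.

Whatever the configuration at $t'$, success has probability at least $\e^C$.
Indeed, with probability at least $c\e$ the last domain grows and splits off a
single spin to the right within unit time. With probability at least
$e^{-4\e t_1}$, no exchange is then attempted at the four ends of the domains
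bordering the new gap. By the comparison of Sec.~\ref{sec:zero} and
Eq.~(\ref{low}), this gap survives for time $t_1$ with probability at least
$c/\sqrt{t_1}$. The last domain then moves freely, and the probability that a
free domain travels farther than $\Lambda\sqrt{t_1}$ is negligible.

Up to a negligible probability, the first success therefore occurs before a
time $\e^{-C_2}$. Put $T=\e^{-C_2-3}$. At the start $t'$ of each attempt, apply
(I) with $\ell=\lfloor\Lambda/3\rfloor$ to the empty intervals ahead of the
front. Only polynomially many positions and times matter. Up to a negligible
probability, no long domain meets the region
\be
x\ge Y(t')+2\Lambda-u(t-t'),\qquad t'\le t\le T .
\ee

At the end of the first successful attempt, the front lies at least
$ut_1/2-2\Lambda$ inside this region. Start the periods at that moment. For
large $C_1$, Eq.~(\ref{retreat}) bounds the probability of a retreat by
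$ut_1/4$ by $\e^3$. Without such a retreat, the $40/\e$ neighborhood of the
front stays in the region. Hence $\Pr\{\sigma_*\le T\}\le2\e^3$.

Since $Y$ makes unit jumps at a bounded rate, the exceptional events contribute
$O(\e^{3/2}T)$ to its mean displacement. The waiting time contributes
$O(\e^3T)$. Equation (\ref{wald}) now gives, uniformly in the initial
configuration,
\be
\E[Y(T)-Y(0)]=b\e T\,[1+O(\e^\gamma)] .
\label{unif}
\ee

\emph{Proof of Result 3.} The increments of $Y$ over successive intervals of
length $T$ have conditional means (\ref{unif}) and bounded variances. The
strong law for martingales gives Eq.~(\ref{v}).

For the `$-$' cluster, (I) applies around every site. Long domains therefore
have negligible probability in any space-time region of polynomial size. Apply
(II) on successive time intervals, with $F(x,\infty)=f(x)$ smooth and of
compact support. It shows that the functions $s\mapsto\E f(\e Y(s/\e^2))$ are
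asymptotically equicontinuous. It also shows that every vague limit $\mu_s$ of
the laws is a weak solution of
\be
\partial_s\mu=D\,\partial_x^2\mu-b\,\partial_x\mu ,
\ee
starting from a unit mass at the origin. The only solution of bounded mass is
the Gaussian with mean $bs$ and variance $2Ds=qs$.

\emph{Lifetime of gaps.} Take $\theta=c\e/T$ and expand the exponential to
second order. Equation (\ref{unif}) and the Markov property give
\be
\E\,e^{-\theta[Y(t)-Y(0)]}\le Ce^{-c\e^2t/T}.
\label{expo}
\ee
While a gap has length at least 2, its two sides evolve independently, each as
if the rest of the chain were `$+$'. Call a maximal time interval of this kind
an \emph{excursion}. By Eq.~(\ref{expo}), applied to both sides, every
excursion of a finite gap ends almost surely.

Gaps are born with length 1, and they never join, because a domain cannot
vanish. New excursions thus begin at length 2, at a bounded rate per site. Each
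lasts longer than $s$ with probability at most $Ce^{-c\e^2s/T}$. Sum over the
starting times and places, using finite propagation. For any site and time this
gives
\be
\Pr\{\text{the site lies in a new excursion of age}>s\}
\le\e^{-C}\exp(-\e^Cs).
\label{age}
\ee
A younger excursion has length $O(s)$ up to an exponentially small probability.
A bound of the same form therefore holds for the length of the gap.

\emph{Proof of Result 2.} The upper bounds follow from finite propagation. The
`$-$' cluster never dies. By Eq.~(\ref{v}) and its mirror image, it spans
$|x|\le b\e t/2$ with probability tending to one. By Eq.~(\ref{age}) there is
an $\ell=\ell(\e)$ such that, for large $t$, each of these sites has a `$-$'
spin within distance $\ell$ with probability at least $1/2$. The lower bounds
on $n(t)$ and $R^2(t)$ follow.

The `$+$' cluster fills $[-\ell,\ell]$ at time 1 with positive probability.
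Choose $\ell$ so that the right side of Eq.~(\ref{I}) is below $1/2$. Given
this event, each site with $|x|\le u(t-1)$ has a `$+$' spin within distance
$\ell$ at time $t$ with probability at least $1/2$. This gives all three lower
bounds.

\emph{Proof of Result 4.} Average the law of the `$-$' cluster over times in
$[t/2,t]$ and shifts $|x|\le b\e t/4$. Every limit as $t\to\infty$ is
stationary and translation invariant. By Eqs.~(\ref{I}) and (\ref{age}), it
gives no weight to either uniform configuration.

Now take any active steady state, and run it for all positive and negative
times. Its configurations have infinitely many kinks in both directions. Any
gap can be widened at will with positive probability: the next domain can
recede, after first growing at its far end if it is a single spin. By
stationarity, arbitrarily long gaps are present almost surely. Letting
$t\to\infty$ in (I) shows that $[-\ell,\ell]$ is entirely `$-$' at some moment
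of a unit time interval with probability at most $Ce^{-c\ell}$. So long domains
have negligible probability in regions of polynomial size.

The density of excursions older than $t$ equals the density of those that will
last for a further time $t$, and this tends to zero. Thus all excursions have
finite age, and Eq.~(\ref{age}) applies to them. Up to a negligible
probability, those near the origin are younger than $\e^{-C}$. Apply
Eq.~(\ref{retreat}) with $j=\Lambda$ to both sides of each excursion begun in
the relevant region. The mean number of these is polynomial. It follows that a
given site lies in a spacing larger than $4\Lambda/\e$ only with negligible
probability.

Use (II) with $A=5\Lambda$, $\tau=\min(\sigma,\e^{-2})$ and
$F(x,y)=\chi(x)f(y-x)$. Here $\chi$ is smooth, supported in $[-1,1]$ and of
unit integral. The function $f$ has $f(0)=f'(0)=0$ and is cut off smoothly
beyond $4\Lambda$. Up to a negligible probability $\tau=\e^{-2}$, so the terms
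with $\Phi$ cancel by stationarity.

Let $k=\rho_\infty/2$ be the density of domains, and let $\langle\cdot\rangle$
denote the average over spacings $X$. Then $k\langle X\rangle=1$, and
$k\lesssim\e$ by Eq.~(\ref{count}). By translation invariance, the terms with
$\chi'$ and $\chi''$ are Riemann sums of functions of zero integral, and they
contribute $\lesssim\e$. What remains is
\be
\frac k\e\,\bigl\langle Df''(\e X)-bf'(\e X)\bigr\rangle=O(\e^\gamma),
\ee
where the cutoff can be removed with negligible error.

The choice $f(x)=x^2$ gives $Dk/\e=b+O(\e^\gamma)$, which is Eq.~(\ref{rho}).
The choice $f(x)=e^{-\lambda x}-1+\lambda x$, with fixed $\lambda>0$, then gives
\be
\langle e^{-\lambda\e X}\rangle\to\frac b{b+D\lambda}.
\ee
This is the Laplace transform of the exponential distribution with mean
$D/b=q/(2b)$.

\section{Scaling laws and hyperscaling}

Results 1 and 4 give $\alpha=1/2$ and $\beta=1$. The characteristic length of
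the steady state, the decay length of the spacing distribution, is $q/(2b\e)$.
By Result 3 the front crosses over from diffusive to ballistic motion at times
of order $q/(b\e)^2$. These two scales give $\nu_\perp=1$, $\nu_\parallel=2$
and $Z=2$, in agreement with Refs.~\cite{CT,mo02}.

The two laws found to be broken in Ref.~\cite{mo03} are
\be
z=2/Z,\qquad \alpha=z/2-\eta .
\label{laws}
\ee
The critical `$-$' cluster has $(\eta,\delta,z)=(0,0,1)$ and satisfies both.
The value $z=0$ describes the width of this cluster about its own center, which
does stay bounded. Its distance from the origin, which enters Eq.~(\ref{clex}),
grows diffusively.

The `$+$' cluster does not satisfy Eq.~(\ref{laws}), but it is not critical at
$p_{ex}=0$. It invades the `$-$' phase with positive probability and at a speed
of order one, both at the transition and near it. The absorbing state
approached by the steady state as $p_{ex}\to0$ is the `$+$' state, and the seed
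that probes this state is a `$-$' spin.

The generalized hyperscaling law of Mendes \emph{et al.} \cite{MDHM}, after
substituting $\beta'=\delta\nu_\parallel$, reads
\be
\eta+\delta+\beta/\nu_\parallel=z/2 .
\ee
The critical `$-$' cluster satisfies it, both sides being $1/2$. The form
$\eta+\delta=z/2$ for compact growth \cite{DT} holds in the other three columns
of Table~\ref{tab}. It fails for the critical `$-$' cluster, which is compact
but does not fill the region that it explores.

\section{Discussion}

We have shown that NEKIMA is active at every sufficiently small positive
branching rate, and we have determined its exponents at and near the
transition. Kinks are bound in pairs, the `$-$' domains, which diffuse with
constant $D=p_+/2$, coalesce, and occasionally split. Most splits are undone
quickly, and the constant $b$ measures their net effect. It cancels between
Eqs.~(\ref{v}) and (\ref{rho}):
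\be
\lim_{p_{ex}\to0}\frac{\rho_\infty}{v}=\frac4{p_+}.
\ee
This is the relation between density and front velocity of reversible
coalescence \cite{bbd,ba}, established here for a spin model without detailed
balance. It connects a bulk amplitude with a cluster amplitude and contains no
adjustable parameter. Equation (\ref{rho}) also excludes, as an asymptotic
effect, the logarithmic variation of $\rho_\infty/p_{ex}$ suggested by the data
of Ref.~\cite{mo02}.

The proofs concern continuous time, and the amplitudes may differ for the
discrete updating used in simulations. We have not estimated $\e_0$, optimized
$\gamma$, or found a closed form for $b$. At fixed $p_{ex}$ we have not proved
that the active steady state is unique or that $Y(t)/t$ converges.
Equations (\ref{v}) and (\ref{rho}) hold for every limit point and every active
steady state. The DP line and the neighborhood of the point $p_+=p$, where the
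kinks unbind, lie outside the present method.

\end{document}
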